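# A short coupling proof of the spine inequality for Ungarian Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant and Li proved that the Ungarian Markov chain on a trim lattice is absorbed, in expectation, no later than the chain on its spine. We give a half-page proof directly from the definitions: we write lattice elements as sets and drive both chains with the same coins. The proof gives domination along every sample path and applies to all join-extremal lattices. We also determine when equality holds for $p<1$, and we reprove the extension to quotients and intervals.

## 1. Introduction

All lattices are finite. Fix $p\in(0,1]$. A *random Ungar move* from an element $x$ of a lattice $L$ selects each lower cover of $x$ independently with probability $p$, and moves to the meet of $x$ and the selected elements. The *Ungarian Markov chain* on $L$ starts at $\hat1$ and makes repeated random Ungar moves. Let $\tau(L)$ be the time at which it reaches $\hat0$, and let $\mathcal E(L)=\mathbb E\,\tau(L)$. This is finite, since from any state other than $\hat 0$ the chain moves down with probability at least $p$.

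An element is *join-irreducible* if it has exactly one lower cover, and *meet-irreducible* if it has exactly one upper cover. The *length* of $L$ is the number of steps in a longest chain. The *spine* of $L$ is the union of its longest chains, with the induced order. The lattice $L$ is

- *join-extremal* if its length equals its number of join-irreducibles;
- *extremal* if its length also equals its number of meet-irreducibles;
- *trim* if it is extremal and has a maximal chain of left modular elements.

Here $c$ is *left modular* if $(y\vee c)\wedge z=y\vee(c\wedge z)$ whenever $y\le z$.

### Previous results

The main general theorem of Defant and Li is the following.

> **Spine inequality** [1, Theorem 1.12]. If $L$ is trim, then $\mathcal E(L)\le \mathcal E(\operatorname{spine}(L))$.

They deduce the same upper bound for every quotient and interval of $L$ [1, Corollary 1.13]. The spine of a trim lattice is distributive [5, 6], so its Ungarian chain is a last-passage percolation model. This is how they obtain their linear bounds for Cambrian and $\nu$-Tamari lattices.

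Their proof is the only earlier one I know of. It is an induction on $|L|$ using the first-step equation for $\mathcal E(L)$, and it relies on five ingredients:

1. Intervals of trim lattices are trim (Thomas [5]).
2. The Galois graph of an interval is an induced subgraph of the Galois graph of $L$ (Thomas–Williams [6], Defant–Williams [2]).
3. The spine is a sublattice isomorphic to the lattice of order ideals of the Galois poset [6].
4. If $x$ is on the spine, then the spine of $[\hat0,x]$ is $\operatorname{spine}(L)\cap[\hat0,x]$.
5. For a lattice of order ideals, $\mathcal E$ is monotone in the underlying poset, by the last-passage percolation formula.

Shen [4] later improved the separate estimate in [1] for the weak order on $S_n$ from $O(n\log n)$ to $O(n)$, and proved a lower bound for Tamari lattices. Those estimates are not the subject of this note.

### What is new

The main contribution is a proof that needs none of the five ingredients and quotes no other theorem. It establishes a stronger conclusion under a weaker hypothesis.

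**Theorem 1.** *Let $L$ be join-extremal, with spine $K$. Then $K$ is a lattice with the same meet, bottom and top as $L$. The Ungarian chains $(X_t)$ on $L$ and $(Y_t)$ on $K$ can be coupled so that $X_t\le Y_t$ for all $t$. Consequently*
$$\mathbb P(\tau(L)>t)\le \mathbb P(\tau(K)>t)\ \text{ for all } t,\qquad\text{and}\qquad \mathcal E(L)\le\mathcal E(K).$$

Trim lattices are join-extremal by definition, so Theorem 1 contains the spine inequality for every $p\in(0,1]$. Its complete proof is Section 2.

The remaining sections are supplements. Section 3 shows that for $p<1$ equality holds only when $L=K$. Section 4 proves the extension to quotients and intervals, again as a stochastic domination. To my knowledge, the pathwise domination, the extension to join-extremal lattices and the equality criterion are new.

**Sources of ideas.** Representing elements by sets of join-irreducibles is classical, and underlies Markowsky's theory of extremal lattices [3]. Closure of the spine under meets is known for extremal lattices [5, 6]. Sharing coins is the standard way to build a monotone coupling. For Ungarian chains, Defant and Li match the coatoms common to $L$ and its spine in their induction, and Shen [4] matches certain descents of a permutation with corners of a lattice path. The point here is the identity $(\ast)$ below, which supplies such a matching for every pair $x\le y$ with $y$ on the spine.

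## 2. Proof of Theorem 1

**Step 1: elements are sets.** Let $J$ be the set of join-irreducibles of $L$. Every $x\in L$ is the join of the join-irreducibles below it, so we may identify $x$ with the set
$$D(x)=\{j\in J: j\le x\}.$$
Order becomes inclusion, meet becomes intersection, $\hat0=\varnothing$ and $\hat1=J$. Since $L$ has length $|J|$, its longest chains are exactly those that go from $\varnothing$ to $J$ adding one point at a time.

**Step 2: the spine.** Let $a,b\in K$. Take a longest chain through $a$, intersect each member with $b$, and discard repetitions. The result is a chain in $L$ that goes from $\varnothing$ to $b$, passes through $a\cap b$, and adds one point at a time. Continue it from $b$ to $J$ along a longest chain through $b$. We obtain a longest chain containing both $a\cap b$ and $b$.

Thus $K$ is closed under intersection. It contains $\varnothing$ and $J$, so it is a lattice whose meet is intersection. If $a$ is a lower cover of $b$ in $K$, then $a=a\cap b$ and $b$ are consecutive in the chain just built, because that chain lies in $K$. So every lower cover in $K$ is obtained by deleting a single point.

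**Step 3: the coupling.** Suppose the current states are $x\in L$ and $y\in K$, with $x\subseteq y$. This holds at time $0$. Toss fresh independent coins, one for each $j\in J$, each showing heads with probability $p$. Select lower covers as follows.

- In either lattice, a lower cover of the current state obtained by deleting a single point $j$ is selected exactly when coin $j$ shows heads.
- Every other lower cover of $x$ is selected with probability $p$, using a further independent coin of its own.

Within each lattice, distinct lower covers use distinct coins. So both chains make random Ungar moves, say to $x'$ and $y'$.

We claim that $x'\subseteq y'$. Since $x'\subseteq x$, it suffices to show that no $j\in x\setminus y'$ lies in $x'$. Such a point $j$ lies in $y\setminus y'$. By Step 2, this means that $y\setminus\{j\}$ is a selected lower cover of $y$ in $K$, so coin $j$ shows heads. Now
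$$x\setminus\{j\}\;=\;x\cap\bigl(y\setminus\{j\}\bigr)\;\in\;L. \tag{$\ast$}$$
Hence $x\setminus\{j\}$ is a lower cover of $x$, and coin $j$ selects it. Therefore $j\notin x'$, as claimed.

By induction, $X_t\subseteq Y_t$ for all $t$. In particular $X_t=\varnothing$ whenever $Y_t=\varnothing$, so $\tau(L)\le\tau(K)$ in this coupling. ∎

## 3. The case of equality

**Proposition 2.** *Let $L$ be join-extremal with spine $K$, and let $0<p<1$. Then $\mathcal E(L)=\mathcal E(K)$ if and only if $L=K$.*

*Proof.* One direction is trivial. Suppose $L\ne K$, and take a maximal chain $\hat1=z_0>z_1>\dots>z_r=\hat0$ through an element outside $K$. It is not a longest chain, so $r<|J|$.

Use the coupling of Section 2. With positive probability, at each step $t=1,\dots,r$ the only coin showing heads is the one that selects the lower cover $z_t$ of $z_{t-1}$. On this event $X_r=\varnothing$. Meanwhile $Y$ loses at most one point per step, so $Y_r\neq\varnothing$. Thus the inequality $\tau(L)\le\tau(K)$, which always holds, is strict with positive probability. ∎

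## 4. Quotients and intervals

The next result contains [1, Corollary 1.13].

**Theorem 3.** *Let $L$ be join-extremal with spine $K$. Suppose that either $L'$ is a quotient of $L$, or $L$ is trim and $L'$ is an interval of $L$. Then $\mathbb P(\tau(L')>t)\le\mathbb P(\tau(K)>t)$ for all $t$. In particular, $\mathcal E(L')\le\mathcal E(K)$.*

In this section we distinguish $x$ from the set $D(x)$. Call a family $\mathcal F$ of subsets of $J$ *admissible* if it has a largest member, is closed under intersection, and satisfies
$$F\cap D(a)\in\mathcal F\qquad\text{for all }F\in\mathcal F,\ a\in K.$$
Such a family is a lattice whose meet is intersection and whose bottom is $\varnothing$. Step 3 applies word for word with $\mathcal F$ in place of $L$: the initial states are nested, and admissibility gives $(\ast)$. It therefore suffices to show that $L'$ is isomorphic to an admissible family.

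### Proof for quotients

Let $\varphi:L\to L'$ be a surjective lattice homomorphism. For $j\in J$, write $j_*$ for its unique lower cover, and put
$$W=\{j\in J:\varphi(j)\ne\varphi(j_*)\}.$$
We claim that
$$\varphi(x)\le\varphi(y)\iff D(x)\cap W\subseteq D(y)\cap W.$$

Suppose $\varphi(x)\le\varphi(y)$ and $j\in D(x)\setminus D(y)$. Then $j\wedge y\le j_*$, so $\varphi(j)=\varphi(j\wedge y)\le\varphi(j_*)$. Hence $j\notin W$.

Suppose instead that $\varphi(x)\not\le\varphi(y)$. Choose a minimal element $j\le x$ with $\varphi(j)\not\le\varphi(y)$. Then $j\not\le y$, and in particular $j\neq\hat0$. Since $\varphi$ preserves joins, minimality shows that $j$ is not a join of two smaller elements, so $j\in J$. Minimality also gives $\varphi(j_*)\le\varphi(y)$, so $j\in W$. Thus $j$ lies in $D(x)\cap W$ but not in $D(y)$.

The claim shows that $L'\cong\{D(x)\cap W:x\in L\}$. This family has largest member $W$, and it is admissible because $D(x)\cap D(y)=D(x\wedge y)$. ∎

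### Proof for intervals

This is the only place where left modularity or meet-irreducibles are used. Let $L$ be trim of length $n$, and let $\hat0=c_0<c_1<\dots<c_r=\hat1$ be a maximal chain of left modular elements. For $x\in L$, define two subsets of $[r]=\{1,\dots,r\}$:
$$\begin{aligned}
A(x)&=\{i: c_i\wedge x\ne c_{i-1}\wedge x\}=\{i: c_i\wedge x\not\le c_{i-1}\},\\
B(x)&=\{i: c_i\vee x\ne c_{i-1}\vee x\}=\{i: c_i\not\le c_{i-1}\vee x\}.
\end{aligned}$$
The right-hand descriptions show that $A$ is order-preserving and $B$ is order-reversing. We need four facts. They are known in the theory of trim lattices [5, 6], and we prove them for completeness.

**(a)** *$A(x)\cap B(x)=\varnothing$.*

If $i\in A(x)$, then $c_i=c_{i-1}\vee(c_i\wedge x)$, because $c_i$ covers $c_{i-1}$. Hence $c_i\le c_{i-1}\vee x$, so $i\notin B(x)$.

**(b)** *If $y<z$, then $B(y)\cap A(z)\ne\varnothing$.*

Put $w_i=(y\vee c_i)\wedge z=y\vee(c_i\wedge z)$. Since $w_0=y$ and $w_r=z$, some $i$ has $w_i\ne w_{i-1}$. The first formula for $w_i$ gives $i\in B(y)$, and the second gives $i\in A(z)$.

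**(c)** *We have $r=n$, and $B(a)=[n]\setminus A(a)$ for all $a\in K$.*

By (a) and (b), $A$ is strictly increasing and $B$ is strictly decreasing. If $a$ is $k$ steps above $\hat0$ on a longest chain, it follows that $|A(a)|\ge k$ and $|B(a)|\ge n-k$. These are disjoint subsets of $[r]$, and $r\le n$. Both assertions follow.

**(d)** *The set $J$ can be identified with $[n]$ so that $A=D$. Also, $B(x\vee y)=B(x)\cap B(y)$.*

By (c), the chain $(c_i)$ is a longest chain. So $D(c_i)\setminus D(c_{i-1})$ is a single point, which we name $i$. Then $i\in A(x)$ says that $D(c_i)\cap D(x)\ne D(c_{i-1})\cap D(x)$, that is, $i\in D(x)$. Since $L$ also has exactly $n$ meet-irreducibles, the dual argument numbers them $m_1,\dots,m_n$ so that $B(x)=\{i:x\le m_i\}$. This gives the second assertion.

Now let $L'=[u,v]$, and put $S(x)=A(x)\cap B(u)$ for $x\in L$. By (d), $S(x\wedge y)=S(x)\cap S(y)$.

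If $u\le y<z$, then any $i\in B(y)\cap A(z)$ lies in $B(u)$ and not in $A(y)$. So by (b), $S$ is strictly increasing on $[u,v]$. For $x,y\in[u,v]$, the inclusion $S(x)\subseteq S(y)$ gives $S(x\wedge y)=S(x)$, and hence $x\le y$. Thus $S$ maps $[u,v]$ isomorphically onto an intersection-closed family $\mathcal F$ with largest member $S(v)$.

Finally, let $a\in K$. If $i\in B(u)\setminus A(a)$, then (c) and (d) give $i\in B(u\vee a)$, so $i\notin A(u\vee a)$ by (a). Therefore $S(u\vee a)=S(a)$. For $x\in[u,v]$ we obtain
$$S(x)\cap D(a)=S(x)\cap S(a)=S\bigl(x\wedge(u\vee a)\bigr).$$
This set belongs to $\mathcal F$, because $u\le x\wedge(u\vee a)\le v$. So $\mathcal F$ is admissible. ∎

**Remark.** Distributivity of the spine was never used, although it is needed for the applications to last-passage percolation in [1]. For trim $L$ it also follows from the above. By Step 2 and its dual, $K$ is a sublattice of $L$. By (c) and (d), the injective map $D$ sends meets in $K$ to intersections and joins in $K$ to unions.
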